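\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\om}{\omega}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Maximal Bergman projection]{Maximal Bergman projection induced by an arbitrary radial weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the maximal Bergman projection $P^+_\om$ is bounded from $L^p_\nu$ to $L^q_\eta$, for all radial weights $\om,\nu,\eta$ on the unit disc and all $1<p,q<\infty$. No doubling or regularity is assumed, and the norm is found up to constants that depend only on the exponents. In particular, $P^+_\om$ is bounded on $L^p_\nu$ if and only if the moment condition $D_p(\om,\nu)<\infty$ of Pel\'aez, de la Rosa and R\"atty\"a holds and $\om$ belongs to a class $\LL$, defined by a doubling property of the intervals on which $x\mapsto\log\om_x$ is almost affine. The main tool is a two-sided estimate for the $L^1$ means of the Bergman kernel, valid with absolute constants for every radial weight. It also characterizes the boundedness of the Bergman projection on $L^1_\nu$, and shows that $A^1_\nu$ is the range of a bounded Bergman projection whenever it is complemented at all.
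\end{abstract}

\maketitle

\section{Introduction and previous results}

A radial weight is a non-negative integrable function $\mu$ on the unit disc $\D$ that depends only on $|z|$ and does not vanish almost everywhere. We write $\mu_x=\int_0^1r^x\mu(r)\,dr$ for $x\ge1$, and $\widehat\mu(r)=\int_r^1\mu(s)\,ds$. Let $dA$ be the normalized area measure, let $L^p_\mu=L^p(\D,\mu\,dA)$, and let $A^p_\mu$ consist of the analytic functions in $L^p_\mu$. A weight that induces a Bergman space or a projection is always assumed to satisfy $\widehat\mu>0$ on $[0,1)$. For such a weight $\om$ put
$$
B^\om(\zeta)=\sum_{n=0}^\infty\frac{\zeta^n}{2\om_{2n+1}},\quad\zeta\in\D.
$$
The orthogonal projection of $L^2_\om$ onto $A^2_\om$ and its maximal version are
$$
P_\om f(z)=\int_\D f(\zeta)B^\om(z\overline\zeta)\,\om(\zeta)\,dA(\zeta),\qquad
P^+_\om f(z)=\int_\D f(\zeta)|B^\om(z\overline\zeta)|\,\om(\zeta)\,dA(\zeta).
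$$
Bounds for $P^+_\om$ pass to every operator with a smaller kernel, and on weighted $L^1$ spaces the two operators have the same norm. To obtain such bounds one has to know the size of $B^\om$. This has been known under doubling or smoothness hypotheses on $\om$, and our purpose is to remove all such hypotheses.

For $1<p<\infty$ and a second radial weight $\nu$, set
$$
\sigma=\om^{p'}\nu^{1-p'},\qquad
D_p(\om,\nu)=\sup_{n\in\N_0}\frac{(\nu_{np+1})^{1/p}(\sigma_{np'+1})^{1/p'}}{\om_{2n+1}},
$$
where $\N_0=\N\cup\{0\}$, $\sigma=0$ if $\om=0$, and $\sigma=\infty$ if $\nu=0<\om$. Pel\'aez, de la Rosa and R\"atty\"a \cite{PRR} introduced this quantity, extending a condition of Dostani\'c \cite{Dos}, and proved that it is finite whenever $P_\om$ is bounded on $L^p_\nu$. Their converse results involve three classes of weights. One writes $\om\in\DD$ if $\widehat\om(r)\le C\widehat\om(\frac{1+r}2)$ for some $C$, and $\om\in\M$ if $\om_x\ge C\om_{Kx}$ for some $C,K>1$ and all $x\ge1$. The doubling weights form the class $\DDD=\DD\cap\M$, see \cite{PR21}.

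\begin{lettertheorem}[{\cite[Theorems 2 and 3]{PRR}}]\label{th:A}
Let $1<p<\infty$, and let $\om$ and $\nu$ be radial weights.
\begin{itemize}
\item[(i)] If $\nu\in\DDD$, then each of $P_\om$ and $P^+_\om$ is bounded on $L^p_\nu$ if and only if $D_p(\om,\nu)<\infty$.
\item[(ii)] If $\om\in\DD$, then $P^+_\om$ is bounded on $L^p_\nu$ if and only if $D_p(\om,\nu)<\infty$ and $\nu\in\M$.
\end{itemize}
\end{lettertheorem}

This theorem builds on \cite{PR21}. The inequality for $P_\om^+$ with three radial weights was characterized in \cite{KPR} when all of them are regular. Recently Li and Wang \cite{LW} solved Dostani\'c's problem, and deduced that for $p\ne2$ the operator $P^+_\om$ is bounded on $L^p_\om$ exactly when $\om\in\DDD$. Their argument reduces the question to $\DD$. No such reduction is possible when $p=2$ or $\nu\ne\om$, because the exponential weights of \cite{BLT,CP,HLS} then give bounded operators.

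The general answer is expressed through the convexity of the logarithms of the moments. Let $\psi$ be continuous and convex on $[0,\infty)$. For a compact interval $I\subset[0,\infty)$, let $L_I$ be the affine function that agrees with $\psi$ at the endpoints of $I$, and put
$$
G_\psi(I)=\max_I\,(L_I-\psi).
$$
We call $I$ \emph{flat} if $G_\psi(I)\le1$, and we define
\begin{gather*}
\lambda_\psi(x)=\max\{t\in[0,x]:[x-t,x+t]\text{ is flat}\},\qquad \ell_\psi=1+\lambda_\psi,\\
\Lambda_\psi=\sup\left\{\frac{|I|}{\ell_\psi(x)}:I\text{ is flat},\ x\in I\right\}.
\end{gather*}
Thus $\Lambda_\psi<\infty$ says that long flat intervals can be prolonged on either side by a fixed proportion of their length, with flatness retained near each point. For a radial weight $\mu$ and $1\le q<\infty$, the function
$$
\psi_{\mu,q}(x)=\log\mu_{qx+1},\quad x\ge0,
$$
is convex by H\"older's inequality. We write $\Lambda(\mu)=\Lambda_{\psi_{\mu,2}}$, and we say that $\mu\in\LL$ if $\Lambda(\mu)<\infty$.

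\begin{theorem}\label{th:main}
Let $1<p<\infty$, and let $\om$ and $\nu$ be radial weights. The following statements are equivalent:
\begin{itemize}
\item[(i)] $P^+_\om$ is bounded on $L^p_\nu$;
\item[(ii)] $D_p(\om,\nu)<\infty$ and $\om\in\LL$;
\item[(iii)] $D_p(\om,\nu)<\infty$ and $\nu\in\LL$.
\end{itemize}
Moreover, with absolute constants,
\begin{equation}\label{eq:L2}
\|P^+_\om\|_{L^2_\om\to L^2_\om}\asymp\log(2+\Lambda(\om)).
\end{equation}
If $\om\notin\LL$, then $P^+_\om$ is unbounded on $L^p_\nu$ for every $1\le p<\infty$ and every weight $\nu$, radial or not.
\end{theorem}

Comparing \eqref{eq:L2} with Theorem~\ref{th:A}(ii), we see that $\LL\cap\DD=\DDD$. Outside $\DD$ the class $\M$ gives the wrong answer, as Theorem~\ref{th:examples} below shows. Theorem~\ref{th:main} also implies that $D_p(\om,\nu)<\infty$ characterizes the boundedness of $P_\om$ on $L^p_\nu$ as soon as one of the two weights lies in $\LL$. We prove nothing about $P_\om$ itself for $1<p<\infty$ and $\om\notin\LL$, where any bound must come from cancellation.

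The proof rests on the following description of the kernel. From now on
$$
\ell_n=\ell_{\psi_{\om,2}}(n),\qquad E_h=\{n\in\N_0:h\le\ell_n<2h\},\qquad h\in\{1,2,4,\dots\}.
$$

\begin{theorem}\label{th:kernel}
Let $\om$ be a radial weight and $0\le r<1$. Then
\begin{equation}\label{eq:mean}
\int_{-\pi}^\pi|B^\om(re^{i\theta})|\,d\theta\asymp\sum_{n=0}^\infty\frac{r^n}{\ell_n\,\om_{2n+1}}.
\end{equation}
Further, for $N\in\N$, $|\theta|\le\pi$ and $h\in\{1,2,4,\dots\}$,
\begin{align}
|B^\om(re^{i\theta})|&\lesssim\sum_{n=0}^\infty\frac{r^n}{\om_{2n+1}(1+\ell_n|\theta|)^N},\label{eq:point}\\
\int_{-1/h}^{1/h}|B^\om(re^{it})|\,dt&\gtrsim\sum_{n\in E_h}\frac{r^n}{\ell_n\,\om_{2n+1}}.\label{eq:local}
\end{align}
The constants are absolute, except that the one in \eqref{eq:point} depends on $N$.
\end{theorem}

If $\om\in\DD$, then $\ell_n\asymp n+1$, and \eqref{eq:mean} is the $L^1$ kernel estimate of Pel\'aez and R\"atty\"a \cite[Theorem~1]{PR16}. Pointwise bounds in that class are due to Pennanen, R\"atty\"a, Wang and Wu, see \cite{LW}. Integral means for smooth weights of exponential type were estimated in \cite{CP}.

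We turn to the problem with three weights. Put $x_0=0$, and let $x_{k+1}$ be the largest number for which $[x_k,x_{k+1}]$ is flat for $\psi_{\mu,q}$. The intervals $[x_k,x_{k+1})$ are the \emph{blocks} of $\psi_{\mu,q}$. They partition $[0,\infty)$, as we check in Section~\ref{s:aux}. For a non-negative matrix $a=(a(I,J))$ and $\frac1s=\max\{0,\frac1q-\frac1p\}$, write
$$
[a]_{p,q}=\Big\|\Big(\big\|a(I,\cdot)\big\|_{\ell^{p'}}\Big)_I\Big\|_{\ell^s}
+\Big\|\Big(\big\|a(\cdot,J)\big\|_{\ell^{q}}\Big)_J\Big\|_{\ell^s}.
$$

\begin{theorem}\label{th:three}
Let $1<p,q<\infty$, and let $\om,\nu,\eta$ be radial weights. If $\sigma\notin L^1$, then $P^+_\om:L^p_\nu\to L^q_\eta$ is unbounded. If $\sigma\in L^1$, let $I$ run through the blocks of $\psi_{\eta,q}$ and $J$ through those of $\psi_{\sigma,p'}$, and for $E\subset\N_0$ put
$$
a_E(I,J)=\sum_{n\in E\cap I\cap J}\frac{(\eta_{nq+1})^{1/q}(\sigma_{np'+1})^{1/p'}}{\ell_n\,\om_{2n+1}}.
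$$
Then, with constants depending only on $p$ and $q$,
$$
\|P^+_\om\|_{L^p_\nu\to L^q_\eta}\asymp
\begin{cases}
[a_{\N_0}]_{p,q},&q\le p,\\[3pt]
\sup_h h^{\frac1p-\frac1q}\,[a_{E_h}]_{p,q},&p<q.
\end{cases}
$$
\end{theorem}

Shields and Williams \cite{SW} constructed bounded integral projections onto $A^1_\nu$ for normal weights $\nu$. The next result treats the case $p=1$ for all radial weights, and says exactly when such a construction is possible.

\begin{theorem}\label{th:L1}
Let $\om$ and $\nu$ be radial weights with $\widehat\om,\widehat\nu>0$. Then, with absolute constants,
\begin{equation}\label{eq:L1}
\|P_\om\|_{L^1_\nu\to L^1_\nu}=\|P^+_\om\|_{L^1_\nu\to L^1_\nu}\asymp\esssup_{0<r<1}\frac{\om(r)}{\nu(r)}\sum_{n=0}^\infty\frac{\nu_{n+1}\,r^n}{\ell_n\,\om_{2n+1}}.
\end{equation}
Moreover, the following conditions on $\nu$ are equivalent:
\begin{itemize}
\item[(i)] $\nu\in\LL$;
\item[(ii)] for some (equivalently, for each) $1\le p<\infty$ there is a radial weight $\om$ such that $P^+_\om$ is bounded on $L^p_\nu$;
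\item[(iii)] $A^1_\nu$ is complemented in $L^1_\nu$.
\end{itemize}
\end{theorem}

Blocks adapted to an arbitrary radial weight go back to Lusky \cite{Lus}, and $\LL$ is a moment analogue of his condition (B). Harutyunyan and Lusky \cite{HL} used such blocks to decide when $A^1_\nu$ is isomorphic to $\ell^1$. The equivalence of (i) and (iii) should therefore be regarded as their criterion in different terms. What is new is that a Bergman projection, induced by an explicit weight, always suffices. Our treatment of power series with positive coefficients is in the spirit of \cite{MP}.

The last result locates the class $\LL$. Its first part contains the sufficiency in \cite[Theorem~6]{PRR} and needs no smoothness.

\begin{theorem}\label{th:examples}
{\rm(i)} Let $\varphi:\D\to\mathbb R$ be radial and subharmonic, and let $\om=e^{-2\varphi}$. Then $\om\in\LL$, and $P^+_\om$ is bounded on $L^p(e^{-p\varphi}dA)$ for all $1<p<\infty$.

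{\rm(ii)} There exists $\om\in\M\setminus\LL$. For this weight $D_2(\om,\om)=1$, but $P^+_\om$ is unbounded on $L^2_\om$.
\end{theorem}

Section~\ref{s:aux} contains two lemmas on convex functions and blocks. Theorem~\ref{th:kernel} is proved in Section~\ref{s:kernel}, Theorems~\ref{th:main}, \ref{th:three} and~\ref{th:L1} in Section~\ref{s:main}, and Theorem~\ref{th:examples} in Section~\ref{s:examples}.

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the variables in question, and $a\asymp b$ if $a\lesssim b\lesssim a$. In integrals over $(0,1)$ we abbreviate $d\mu=\mu(r)r\,dr$. Sums and suprema over $h$ run through $1,2,4,\dots$.

\section{Auxiliary results}\label{s:aux}

The quantity $G_\psi(I)$ increases with $I$, does not change when an affine function is added to $\psi$, and is at most the oscillation of $\psi$ on $I$. Put
$$
\Delta_\psi(x,t)=\psi(x-t)+\psi(x+t)-2\psi(x),\qquad
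S_\psi=\sup_{I\text{ flat}}\ \sum_{n\in I\cap\N_0}\frac1{\ell_\psi(n)}.
$$
Since $L_I-\psi$ is concave and vanishes at the endpoints of $I$,
\begin{equation}\label{eq:GDelta}
G_\psi([x-t,x+t])\le\Delta_\psi(x,t)\le2G_\psi([x-t,x+t]).
\end{equation}

\begin{lemma}\label{le:convex}
Let $\psi$ be continuous and convex on $[0,\infty)$.
\begin{itemize}
\item[(i)] If $[x,y]$ contains $N$ intervals with disjoint interiors, each with $G_\psi\ge\varepsilon$, then for $0<\vartheta<1$,
$$
\vartheta\psi(x)+(1-\vartheta)\psi(y)-\psi(\vartheta x+(1-\vartheta)y)\ge\min\{\vartheta,1-\vartheta\}(N-1)\varepsilon.
$$
Hence an interval with $G_\psi\le T$ is a union of at most $2+2T/\varepsilon$ intervals with $G_\psi\le\varepsilon$.
\item[(ii)] The function $\lambda_\psi$ is $1$-Lipschitz, and every flat interval $I$ satisfies
$$
1+\sum_{n\in I\cap\N_0}\frac1{\ell_\psi(n)}\asymp\log\Big(2+\frac{|I|}{\min_I\ell_\psi}\Big).
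$$
In particular $S_\psi\asymp\log(2+\Lambda_\psi)$. The constants are absolute.
\item[(iii)] If $0\le t\le x$, $C\ge1$ and $\Delta_\psi(x,t)\le C$, then $\lambda_\psi(x)\ge t/C$.
\item[(iv)] If $\psi_1$ is continuous and convex, and $\psi_1(x)-c\,\psi(\kappa x)$ is bounded for some $c,\kappa>0$, then $\Lambda_{\psi_1}<\infty$ if and only if $\Lambda_\psi<\infty$.
\item[(v)] Let $\ell_\psi(x)<2t$, and let $\Psi-\psi$ be affine. Then $x<2t$, or $\Psi'(x-2t)\le-\frac1{4t}$, or $\Psi'(x+2t)\ge\frac1{4t}$. The derivatives are taken from within $[x-2t,x+2t]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Subtract a supporting line at $\vartheta x+(1-\vartheta)y$. Then $\psi$ vanishes at this point and is monotone on either side of it. On at least $N-1$ of the given intervals $\psi$ is monotone and varies by at least $\varepsilon$. Thus $\psi(x)+\psi(y)\ge(N-1)\varepsilon$, which gives the inequality. For the second claim, cut off maximal intervals with $G_\psi\le\varepsilon$ one after another and take $\vartheta=\frac12$.

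(ii) Subintervals of flat intervals are flat. Hence $\lambda_\psi(y)\ge\lambda_\psi(x)-|x-y|$, and $\lambda_\psi\ge\dist(\cdot,\partial I)$ on $I$. If $\ell_\psi$ attains its minimum over $I$ at $x$, then
$$
\max\{\ell_\psi(x),\dist(n,\partial I)\}\le\ell_\psi(n)\le\ell_\psi(x)+|n-x|,\quad n\in I.
$$
Now sum the reciprocals. For the last claim note that $S_\psi\ge1$, since $\ell_\psi(0)=1$.

(iii) The function $\Delta_\psi(x,\cdot)$ is convex and vanishes at $0$. Thus $\Delta_\psi(x,t/C)\le1$, and \eqref{eq:GDelta} applies.

(iv) The dilation $x\mapsto\kappa x$ changes $\Lambda_\psi$ at most by the factor $\max\{\kappa,1/\kappa\}$, so we may take $\kappa=1$. Then $1+G_{\psi_1}\asymp1+G_\psi$. By (iii), $\ell_{\psi_1}\asymp\ell_\psi$. By (i), an interval that is flat for one function is a union of boundedly many intervals that are flat for the other. Hence $S_{\psi_1}\asymp S_\psi$, and (ii) applies.

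(v) Otherwise $|\Psi'|<\frac1{4t}$ on $[x-2t,x+2t]\subset[0,\infty)$. This interval would then be flat, contrary to $\lambda_\psi(x)<2t$.
\end{proof}

Let $\mu$ be a radial weight, and let $r_*$ be the largest point of the support of $d\mu$. As $x\to\infty$, the function $\psi_{\mu,q}(x)-qx\log r_*$ tends to $-\infty$ while its derivative tends to $0$. Hence $G_{\psi_{\mu,q}}([x,y])\to\infty$ as $y\to\infty$, for each $x$. By continuity, each $x_k$ is finite, $G_{\psi_{\mu,q}}([x_k,x_{k+1}])=1$, and $x_k\to\infty$. By Lemma~\ref{le:convex}(i), a flat interval meets at most five blocks.

\begin{lemma}\label{le:blocks}
Let $\mu$ be a radial weight and $1\le q<\infty$, and let $I_k=[x_k,x_{k+1})$ be the blocks of $\psi_{\mu,q}$. Put $u_x(r)=r^x(\mu_{qx+1})^{-1/q}$ and $U=\sup_ku_{x_k}$. The following hold with constants depending only on $q$ and $t$.
\begin{itemize}
\item[(i)] $u_x\lesssim u_{x_k}+u_{x_{k+1}}$ for $x\in I_k$, and $\sum_ku_{x_k}\lesssim U<\infty$ on $(0,r_*)$.
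\item[(ii)] $\int u_x^t\,U^{q-t}\,d\mu\lesssim1$ for all $x\ge0$ and $t>0$.
\item[(iii)] If $q>1$ and $g\ge0$, then $\sum_k\sup_{x\in I_k}\big(\int gu_x\,d\mu\big)^{q'}\lesssim\int g^{q'}d\mu$.
\item[(iv)] If $q>1$ and $y_k\ge0$, then there is $g\ge0$ such that $\int gu_x\,d\mu\ge y_k$ for all $k$ and $x\in I_k$, and $\int g^{q'}d\mu\lesssim\sum_ky_k^{q'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\psi=\psi_{\mu,q}$.

(i) The function $x\mapsto\log u_x(r)=x\log r-\psi(x)/q$ is concave, and on each block it exceeds its chord by at most $1/q$. This gives the first claim. For $r<r_*$ the function tends to $-\infty$. It is monotone on all blocks but at most one, and it changes by at least $1/q$ on each of those. Hence $u_{x_k}(r)$ decays geometrically on both sides of its maximum.

(ii) For $t\ge q$, use $u_x\lesssim U$ and $\int u_x^q\,d\mu=1$. For $0<\vartheta<1$ we have
\begin{equation}\label{eq:affinity}
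\int u_x^{q\vartheta}u_y^{q(1-\vartheta)}\,d\mu=\exp\big(\psi(\vartheta x+(1-\vartheta)y)-\vartheta\psi(x)-(1-\vartheta)\psi(y)\big).
\end{equation}
If $t<q$, then Lemma~\ref{le:convex}(i) gives $\int u_{x_k}^tu_{x_j}^{q-t}\,d\mu\lesssim e^{-c|j-k|}$ with $c=c(q,t)>0$. Sum over $j$ and use (i).

(iii) By H\"older's inequality and (ii),
$$
\Big(\int gu_{x_k}\,d\mu\Big)^{q'}\le\int g^{q'}\frac{u_{x_k}}U\,d\mu\,\Big(\int u_{x_k}U^{q-1}d\mu\Big)^{q'/q}\lesssim\int g^{q'}\frac{u_{x_k}}U\,d\mu.
$$
Sum over $k$ and use (i).

(iv) By \eqref{eq:affinity}, $\int u_xu_{x_k}^{q-1}\,d\mu\ge e^{-1}$ for $x\in I_k$. Take $g=e\sup_ky_ku_{x_k}^{q-1}$.
\end{proof}

\section{Kernel estimates}\label{s:kernel}

For a bounded sequence $c=(c_n)_{n\in\mathbb Z}$ put
$$
A_hc(m)=\frac1h\sum_{k=0}^{h-1}c_{m+k},\qquad
\Omega_h(c)=\sup_{m\in\mathbb Z}|A_hc(m)-A_hc(m+7h)|.
$$
Suppose that $c_n=\int e^{-in\theta}d\tau(\theta)$ for a complex measure $\tau$ on $(-\pi,\pi]$. The multiplier of the difference above has modulus at most a constant times $\min\{h|\theta|,(h|\theta|)^{-1}\}$, and the sum of these bounds over $h$ is bounded. Hence
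\begin{equation}\label{eq:besov}
\sum_h\Omega_h(c)\lesssim\|\tau\|.
\end{equation}
This is a form of the classical inclusion of Fourier transforms of measures in a Besov space.

\begin{proof}[Proof of Theorem~\ref{th:kernel}]
We may assume that $r>0$. Let $\psi=\psi_{\om,2}$, $\lambda=\lambda_\psi$ and
$$
b(x)=\frac{r^x}{\om_{2x+1}}=e^{-\Psi(x)},\qquad\Psi(x)=\psi(x)-x\log r.
$$
Put $b_n=b(n)$ for $n\ge0$ and $b_n=0$ for $n<0$, so that $2B^\om(re^{i\theta})=\sum_n b_ne^{in\theta}$. Since $\widehat\om>0$, we have $\Psi'(x)\to\log\frac1r>0$ as $x\to\infty$.

\medskip
\noindent\textbf{Step 1.} We estimate the derivatives of $b$. Fix $x$ with $\lambda=\lambda(x)>7$, and let $\kappa$ be the slope of the chord of $\psi$ over $[x-\lambda,x+\lambda]$. The function
$$
\Phi(w)=e^{-\kappa w}\,\om_{2(x+w)+1}/\om_{2x+1}
$$
is analytic for $|w|<\lambda$. It satisfies $\Phi(0)=1$ and, by flatness, $|\Phi(w)|\le\Phi(\operatorname{Re}w)\le e$. The Schwarz lemma gives $|\Phi-1|\le\frac12$ for $|w|\le\lambda/8$. Thus $b(x+w)=b(x)e^{w(\log r-\kappa)}/\Phi(w)$ is analytic in this disc, and there $|b(x+w)|\le2e\,b(x+\operatorname{Re}w)$.

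On $[x-\lambda,x+\lambda]$ the function $b$ is within a factor $e$ of an exponential function, which is monotone. Therefore its maximum over $[x-\frac\lambda8,x+\frac\lambda8]$ is at most $e$ times each of its values on one of the intervals $x\pm[\frac\lambda8,\frac\lambda2]$. By Cauchy's estimates,
\begin{equation}\label{eq:cauchy}
|b^{(j)}(x)|\le C(j)\,\lambda(x)^{-j-1}\sum_{|n-x|\le\lambda(x)/2}b_n,\quad j\ge0.
\end{equation}

\medskip
\noindent\textbf{Step 2.} We prove \eqref{eq:point}, which is trivial for $\theta=0$. Let $T=32/|\theta|>10$. Let $\chi$ be the convolution of the indicator of $\{\lambda\ge T\}$ with a standard mollifier supported in $[-\frac T4,\frac T4]$. Since $\lambda$ is $1$-Lipschitz, $\chi=1$ where $\lambda\ge\frac54T$, and $\chi$ is supported where $\lambda\ge\frac34T>7$. Also $|\chi^{(j)}|\lesssim T^{-j}$.

The sum $\sum_nb_n(1-\chi(n))$ involves only those $n$ with $\ell_n|\theta|\lesssim1$, so it is dominated by the right side of \eqref{eq:point}. For the smooth function $f=b\chi$, summation by parts gives
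$$
|1-e^{i\theta}|^N\Big|\sum_nf(n)e^{in\theta}\Big|\le\int|f^{(N)}(x)|\,dx .
$$
The derivatives of $\chi$ are supported where $\lambda\asymp T$. Hence $f^{(N)}$ obeys \eqref{eq:cauchy} with $j=N$. If $|n-x|\le\lambda(x)/2$, then $\lambda(n)\asymp\lambda(x)$. Integrating in $x$, we find that
$$
\int|f^{(N)}(x)|\,dx\lesssim\sum_{\lambda(n)\ge3T/8}\frac{b_n}{\lambda(n)^{N}}.
$$
This proves \eqref{eq:point}. Integration of the case $N=2$ gives the upper bound in \eqref{eq:mean}.

\medskip
\noindent\textbf{Step 3.} We claim that
\begin{equation}\label{eq:osc}
\frac1h\sum_{n\in E_h}b_n\lesssim\Omega_h(b).
\end{equation}
By Lemma~\ref{le:convex}(v), each $n\in E_h$ is of at least one of two types:
$$
\text{(R)}\quad\Psi'(n+2h)\ge\tfrac1{4h};\qquad\qquad
\text{(L)}\quad n<2h\ \text{ or }\ \Psi'(n-2h)\le-\tfrac1{4h}.
$$
Let $n$ be the smallest element of type (R), if there is one. By convexity, $b_{k+j}\le e^{-j/(4h)}b_k$ for all $k\ge n+2h$ and $j\ge0$. Choose $m\in\{n,n+h,n+2h\}$ for which $A_hb(m)$ is largest. Then
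$$
\frac1h\sum_{k\ge n}b_k=\sum_{j\ge0}A_hb(n+jh)\lesssim A_hb(m),\qquad
A_hb(m+7h)\le e^{-5/4}A_hb(m).
$$
So the elements of type (R) contribute at most a constant times $\Omega_h(b)$.

There are only finitely many elements of type (L). If $n$ is the largest one, then $b_{k-j}\le e^{-j/(4h)}b_k$ for all $k\le n-2h$ and $j\ge0$, and the reflected argument applies. This proves \eqref{eq:osc}. Summing over $h$ and using \eqref{eq:besov}, we obtain the lower bound in \eqref{eq:mean}.

\medskip
\noindent\textbf{Step 4.} The Fourier coefficients of $(1-h|t|)_+$ are non-negative, and they are at least $c/h$ at the frequencies $|k|\le h$. Since $b_n\ge0$, for every $m$ we have
$$
A_hb(m)\lesssim\int_{-\pi}^\pi B^\om(re^{it})e^{-imt}(1-h|t|)_+\,dt\le\int_{-1/h}^{1/h}|B^\om(re^{it})|\,dt.
$$
As $\Omega_h(b)\le\sup_mA_hb(m)$, the estimate \eqref{eq:local} follows from \eqref{eq:osc}.
\end{proof}

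\section{Main results}\label{s:main}

We start with the general inequality and then specialize.

\begin{proof}[Proof of Theorem~\ref{th:three}]
The mean of $|B^\om|$ over the circle $|\zeta|=t$ is at least $t^n/(2\om_{2n+1})$. Hence, for radial $f\ge0$,
\begin{equation}\label{eq:rankone}
P^+_\om f(z)\ge\frac{|z|^n}{\om_{2n+1}}\int f(s)s^n\,d\om(s),\quad n\in\N_0.
\end{equation}
The case $n=0$ shows that $\sigma\in L^1$ is necessary for boundedness. Assume that $\sigma\in L^1$. The substitution $f\om=F\sigma$ identifies $P^+_\om$ with the integral operator from $L^p_\sigma$ to $L^q_\eta$ with kernel $|B^\om(z\overline\zeta)|$. For $E\subset\N_0$ define $T_E:L^p(d\sigma)\to L^q(d\eta)$ by
$$
T_EF(r)=\sum_{n\in E}\frac{r^n}{\ell_n\om_{2n+1}}\int F(s)s^n\,d\sigma(s).
$$

\medskip
\noindent\textbf{Step 1.} We show that $\|T_E\|\asymp[a_E]_{p,q}$. Let $u_x$ and $v_x$ be the normalized powers of Lemma~\ref{le:blocks} for $(\eta,q)$ and $(\sigma,p')$, respectively. For $F,g\ge0$,
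$$
\int(T_EF)g\,d\eta=\sum_{n\in E}\frac{(\eta_{nq+1})^{1/q}(\sigma_{np'+1})^{1/p'}}{\ell_n\om_{2n+1}}\int Fv_n\,d\sigma\int gu_n\,d\eta.
$$
By Lemma~\ref{le:blocks}(iii) and (iv), $\|T_E\|$ is comparable to the norm of the matrix $a=a_E$ from $\ell^p$ to $\ell^q$.

Write $a=a'+a''$, where $a'$ retains the entries for which the left endpoint of $J$ lies in $I$. For every non-zero entry of $a''$, the left endpoint of $I$ lies in $J$. Thus each column of $a'$ and each row of $a''$ has at most one non-zero entry. By H\"older's inequality and its converse,
$$
\|a'\|_{\ell^p\to\ell^q}=\big\|\big(\|a'(I,\cdot)\|_{\ell^{p'}}\big)_I\big\|_{\ell^s},\qquad
\|a''\|_{\ell^p\to\ell^q}=\big\|\big(\|a''(\cdot,J)\|_{\ell^{q}}\big)_J\big\|_{\ell^s}.
$$
The remaining terms in $[a']_{p,q}$ and $[a'']_{p,q}$ are the $\ell^s$ norms of all the entries of $a'$ and of $a''$. They are dominated by the two displayed quantities, because $s\ge\max\{p',q\}$. Since the entries are non-negative, $\|a\|_{\ell^p\to\ell^q}\asymp[a]_{p,q}$.

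\medskip
\noindent\textbf{Step 2.} Let $q\le p$. Radial functions and \eqref{eq:mean} give $\|P^+_\om\|\gtrsim\|T_{\N_0}\|$. Conversely, let $F_0(s)$ be the $L^p$ mean of $F$ over the circle of radius $s$. It dominates the $L^q$ mean. By Minkowski's inequality and \eqref{eq:mean}, the $L^q$ mean of $P^+_\om f$ over the circle of radius $r$ is at most a constant times $T_{\N_0}F_0(r)$. Hence $\|P^+_\om\|\lesssim\|T_{\N_0}\|$.

\medskip
\noindent\textbf{Step 3.} Let $p<q$, $\delta=\frac1p-\frac1q$ and $M=\sup_hh^\delta\|T_{E_h}\|$. Take $F(se^{it})=F_0(s)\ge0$ for $|t|\le2/h$, and $F=0$ at the other angles. By \eqref{eq:local}, $P^+_\om f(re^{i\theta})\gtrsim T_{E_h}F_0(r)$ for $|\theta|\le1/h$. Therefore $M\lesssim\|P^+_\om\|$.

For the converse, let $H(t)$ be the norm of $s\mapsto F(se^{it})$ in $L^p(d\sigma)$. By \eqref{eq:point} with $N=2$ and Minkowski's inequality, the norm of $r\mapsto P^+_\om f(re^{i\theta})$ in $L^q(d\eta)$ is at most a constant times
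$$
\int_{-\pi}^\pi\sum_h\frac{h\,\|T_{E_h}\|}{(1+h|t|)^2}\,H(\theta-t)\,dt\lesssim M\int_{-\pi}^\pi|t|^{\delta-1}H(\theta-t)\,dt.
$$
The Hardy--Littlewood--Sobolev inequality now gives $\|P^+_\om\|\lesssim M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $\psi=\psi_{\om,2}$.

\medskip
\noindent\textbf{Step 1.} If $p=q=2$ and $\nu=\eta=\om$, then $\sigma=\om$. The matrix in Theorem~\ref{th:three} is then diagonal, with entries $\sum_{n\in I}1/\ell_n$. Its norm is comparable to $S_\psi$, and \eqref{eq:L2} follows from Lemma~\ref{le:convex}(ii).

Suppose next that $P^+_\om$ has finite norm $K$ on $L^p_\nu$, where $1\le p<\infty$ and $\nu$ need not be radial. Then $\nu>0$ almost everywhere on $\{\om>0\}$. Given $f\ge0$ supported in this set, put $f_1=(f^2\om/\nu)^{1/p}$ and $f_2=f^2/f_1$ where $f>0$, and $f_1=f_2=0$ elsewhere. We have $2f(z)f(\zeta)\le f_1(z)f_2(\zeta)+f_2(z)f_1(\zeta)$, and the kernel is symmetric. Thus
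$$
\int_\D(P^+_\om f)f\om\,dA\le\int_\D(P^+_\om f_1)f_2\,\om\,dA\le\int_\D(P^+_\om f_1)f_1^{p-1}\nu\,dA\le K\int_\D f^2\om\,dA.
$$
Hence $\|P^+_\om\|_{L^2_\om\to L^2_\om}\le K$, and $\om\in\LL$. This proves the last assertion of the theorem. If $\nu$ is radial and $p>1$, then \eqref{eq:rankone} gives $D_p(\om,\nu)\le K$, as in \cite[Proposition~1]{PRR}. So (i) implies (ii).

\medskip
\noindent\textbf{Step 2.} From now on assume that $D=D_p(\om,\nu)<\infty$. Put $\alpha=\psi_{\nu,p}$, $\beta=\psi_{\sigma,p'}$ and $\gamma=\alpha/p+\beta/p'$. Since $\om=\nu^{1/p}\sigma^{1/p'}$, H\"older's inequality gives
\begin{equation}\label{eq:gamma}
0\le\gamma(n)-\psi(n)\le\log D,\quad n\in\N_0.
\end{equation}
Let $I$ be a block of $\alpha$ and $J$ a block of $\beta$. Let $[m,n]\subset I\cap J$, where $m,n\in\N_0$ and $n-m\ge2$. Then $G_\gamma([m,n])\le1$. By \eqref{eq:gamma}, the chord of $\psi$ over $[m,n]$ exceeds $\psi$ by at most $1+\log D$ at the point $\lfloor\frac{m+n}2\rfloor$. By concavity, $G_\psi([m,n])\le3(1+\log D)$. Lemma~\ref{le:convex}(i) therefore yields
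\begin{equation}\label{eq:entry}
\sum_{n\in I\cap J}\frac1{\ell_n}\lesssim(1+\log D)\,S_\psi.
\end{equation}
This is trivial if $I\cap J$ contains at most two integers.

We next count the blocks $J$ that share an integer with $I=[x_k,x_{k+1})$. Let $u_x$ and $v_x$ be the normalized powers for $(\nu,p)$ and $(\sigma,p')$. Put $g=(u_{x_k}+u_{x_{k+1}})\om/\sigma$ on $\{\om>0\}$, so that $\int g^p\,d\sigma\le2^p$. For integers $n\in I$, Lemma~\ref{le:blocks}(i) gives
$$
\frac1D\le\int u_nv_n\,d\om\lesssim\int gv_n\,d\sigma.
$$
By Lemma~\ref{le:blocks}(iii), there are at most $C(p)D^p$ such blocks $J$. Symmetrically, each $J$ shares an integer with at most $C(p)D^{p'}$ blocks $I$. Theorem~\ref{th:three} and \eqref{eq:entry} now give
$$
\|P^+_\om\|_{L^p_\nu\to L^p_\nu}\le C(p)\,D^{\max\{p,p'\}}(1+\log D)\log(2+\Lambda(\om)).
$$
So (ii) implies (i).

\medskip
\noindent\textbf{Step 3.} In this step constants may depend on the weights. The functions $\gamma$ and $\psi$ are continuous, convex and decreasing, hence uniformly continuous. By \eqref{eq:gamma}, $\gamma-\psi$ is bounded on $[0,\infty)$, and so $G_\alpha\le pG_\gamma\lesssim1+G_\psi$. By Lemma~\ref{le:convex}(iii), $\ell_\psi\lesssim\ell_\alpha$.

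On the other hand, for $n\in\N_0$ and $0\le2t\le n$, H\"older's inequality gives $\psi(n\pm t)\le\alpha(n\pm2t)/p+\beta(n)/p'$. Hence
$$
\Delta_\psi(n,t)\le\tfrac1p\Delta_\alpha(n,2t)+2\log D,
$$
and Lemma~\ref{le:convex}(iii) yields $\ell_\alpha(n)\lesssim\ell_\psi(n)$.

Thus $\ell_\alpha(n)\asymp\ell_n$. Each interval that is flat for $\psi$ is a union of boundedly many intervals that are flat for $\alpha$, so $S_\psi\lesssim S_\alpha$. The reverse inequality follows from \eqref{eq:entry} and the count in Step~2. By Lemma~\ref{le:convex}(ii) and (iv), $\om\in\LL$ if and only if $\nu\in\LL$. Hence (ii) and (iii) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:L1}]
The norms of $P_\om$ and $P_\om^+$ on $L^1_\nu$ both equal
$$
\esssup_{\zeta\in\D}\frac{\om(\zeta)}{\nu(\zeta)}\int_\D|B^\om(z\overline\zeta)|\nu(z)\,dA(z),
$$
so \eqref{eq:L1} follows from \eqref{eq:mean}.

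Assume (i) and fix $1\le p<\infty$. Let $u_x$ and $U$ be as in Lemma~\ref{le:blocks} for $(\nu,p)$, and define
$$
\om=U^{p-2}\nu.
$$
The function $t\mapsto\int u_x^tU^{p-t}d\nu$ is logarithmically convex and equals $1$ at $t=p$. By Lemma~\ref{le:blocks}(ii), it is bounded at each $t>0$, uniformly in $x$. Hence it is comparable to $1$ at each $t>0$. The choice $t=2$ shows that $\om$ is a radial weight with
\begin{equation}\label{eq:canonical}
\om_{2x+1}\asymp(\nu_{px+1})^{2/p},\quad x\ge0.
\end{equation}
If $p>1$, then $\sigma=U^{p-p'}\nu$, and the choice $t=p'$ gives $\sigma_{np'+1}\asymp(\nu_{np+1})^{p'/p}$. So $D_p(\om,\nu)<\infty$, and Theorem~\ref{th:main} applies. If $p=1$, then \eqref{eq:canonical} and Lemma~\ref{le:convex} show that $\om\in\LL$, and that $\sum_{n\in I}1/\ell_n$ is bounded over the blocks $I$ of $\psi_{\nu,1}$. By Lemma~\ref{le:blocks}(i), the expression in \eqref{eq:L1} is comparable to
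$$
\frac1U\sum_n\frac{u_n}{\ell_n}\lesssim\frac1U\sum_ku_{x_k}\lesssim1.
$$
Thus (ii) holds for every $p$.

If (ii) holds for some $p>1$, then (i) follows from Theorem~\ref{th:main}. If it holds for $p=1$, then $P_\om$ is a bounded projection onto $A^1_\nu$, because it reproduces polynomials and these are dense in $A^1_\nu$. It remains to prove that (iii) implies (i).

Let $Q$ be a projection of $L^1_\nu$ onto $A^1_\nu$ of norm at most $K$. By averaging, we may assume that $Q$ commutes with rotations. Let $\psi=\psi_{\nu,1}$ and $u_x=r^x/\nu_{x+1}$. For $f\in L^1(d\nu)$ we can write
$$
Q(f(r)e^{in\theta})=q_n(f)\,u_n(r)e^{in\theta},\quad n\ge0,
$$
where $q_n(u_n)=1$ and $\|q_n\|\le K$. For $n<0$ the image is zero. Let $\int|f|\,d\nu\le1$ and $0\le g\le1$, and set
$$
c_n=q_n(f)\int gu_n\,d\nu\quad(n\ge0),\qquad c_n=0\quad(n<0).
$$
This sequence is a Fourier multiplier of $L^1$ of the circle, of norm at most $K$. It is therefore the Fourier transform of a measure of norm at most $K$, and \eqref{eq:besov} gives $\sum_h\Omega_h(c)\lesssim K$.

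Suppose that $\nu\notin\LL$, and fix $\varepsilon>0$ with $2\sqrt{2\varepsilon}\le1/(4K)$. By Lemma~\ref{le:convex}(i), (ii) and (iv), there are intervals $I$ with $G_\psi(I)\le\varepsilon$ for which $|I|/\min_I\ell_\psi$ is arbitrarily large. The endpoint $y$ of $I$ nearest to the minimum point satisfies $\ell_\psi(y)\le2\min_I\ell_\psi$. Put $t=\ell_\psi(y)$, and assume that $|I|>8t$. By \eqref{eq:affinity} with $\vartheta=\frac12$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:close}
\int|u_x-u_y|\,d\nu\le2\sqrt{2\varepsilon}\le\frac1{4K},\quad x\in I.
\end{equation}
Let $\rho$ be a median of the probability measure $u_y\,d\nu$, and put
$$
\Psi(x)=\psi(x)-\psi(y)-(x-y)\log\rho=\log\int(r/\rho)^{x-y}u_y\,d\nu\ge-\log2.
$$
Since $u_x=(r/\rho)^{x-y}e^{-\Psi(x)}u_y$, we have
\begin{equation}\label{eq:halves}
\int_{r\le\rho}u_x\,d\nu\le\tfrac12e^{-\Psi(x)}\quad(x\ge y),\qquad
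\int_{r\ge\rho}u_x\,d\nu\le\tfrac12e^{-\Psi(x)}\quad(x\le y).
\end{equation}
For $x\in I$, both integrals are at least $\frac14$ by \eqref{eq:close}. Hence $|\Psi|\le\log2$ on $I$.

Assume that $y$ is the right endpoint of $I$. Then $y>2t$, and convexity gives $\Psi'(y-2t)\ge-2\log2/(6t)>-\frac1{4t}$. By Lemma~\ref{le:convex}(v), $\Psi'(y+2t)\ge\frac1{4t}$. Take $f=u_y$, and let $g$ be the indicator of $(0,\rho]$. By \eqref{eq:close} and \eqref{eq:halves},
$$
\operatorname{Re}c_n\ge\tfrac18\quad(n\in I),\qquad|c_n|\le Ke^{-(n-y-2t)/(4t)}\quad(n\ge y+2t).
$$
The choice $m=\lfloor y\rfloor-h+1$ now shows that $\Omega_h(c)\ge\frac1{16}$ whenever $t\log(16K)\le h\le|I|$. The number of such $h$ is unbounded, which is a contradiction. If $y$ is the left endpoint, the same argument applies with the indicator of $[\rho,1)$. The alternative $y<2t$ in Lemma~\ref{le:convex}(v) is then harmless, because $c_n=0$ for $n<0$.
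\end{proof}

\section{Proof of Theorem~\ref{th:examples}}\label{s:examples}

(i) The function $t\mapsto\varphi(e^t)$ is convex and non-decreasing on $(-\infty,0)$, and it is bounded below by $\varphi(0)$. Let $\psi=\psi_{\om,2}$. Then $\psi''(x)$ and $\psi'''(x)$ are the second and third central moments of $2t$ under the logarithmically concave probability density proportional to $e^{(2x+2)t-2\varphi(e^t)}$. By Borell's lemma \cite{Bor}, the third absolute central moment of such a density is at most an absolute constant times the cube of its standard deviation. Hence $|\psi'''|\lesssim(\psi'')^{3/2}$. This means that $s=(\psi'')^{-1/2}$ is Lipschitz, with an absolute constant $C$.

Let $I$ be flat and $x\in I$. Moving from $x$ towards the midpoint of $I$, we obtain
$$
1\ge G_\psi(I)\ge\frac12\int_I\dist(y,\partial I)\psi''(y)\,dy\ge\frac12\int_0^{|I|/4}\frac{u\,du}{(s(x)+Cu)^2}.
$$
Thus $|I|\lesssim s(x)$. Further, $\psi''\le4s(x)^{-2}$ within distance $s(x)/(2C)$ of $x$, so $\lambda_\psi(x)\gtrsim\min\{x,s(x)\}$. Since $s(x)\le s(0)+Cx$, it follows that $s(x)\lesssim\ell_\psi(x)$, with a constant depending on $\varphi$. Hence $\om\in\LL$.

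For $\nu=e^{-p\varphi}$ we have $\sigma=e^{-p'\varphi}$. Let $F_n(t)=e^{nt-\varphi(e^t)}$, let $M_n$ be its supremum over $(-1,0)$, and let $l_n$ be the length of $\{t\in(-1,0):F_n(t)\ge M_n/e\}$. For fixed $a\ge1$,
$$
(e^{-a\varphi})_{na+1}=\int_{-\infty}^0F_n^a\,e^{2t}\,dt\asymp\int_{-1}^0F_n^a\,dt\asymp M_n^a\,l_n,\quad n\in\N_0.
$$
The first comparison holds because $F_n\lesssim e^{-n}$ on $(-\infty,-1)$ and $F_n\gtrsim e^{-n}$ on $(-1,-\frac12)$. The second holds because $F_n$ is logarithmically concave. The cases $a=p,p',2$ give $D_p(\om,\nu)<\infty$, and Theorem~\ref{th:main} applies.

\medskip

(ii) For $j\in\N$ let $\pi_j$ be an absolutely continuous probability measure on the interval $e^{-2^{-j}-4^{-j}}\le r^2\le e^{-2^{-j}}$. Put $w_1=1$ and $w_{j+1}=w_je^{-2^{j-1}}$, and define $\om$ by $d\om=\sum_jw_j\pi_j$. The functions $g_j(x)=\log w_j-2^{-j}x$ satisfy
$$
g_{j+1}(x)-g_j(x)=2^{-j-1}(x-4^j).
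$$
On $[4^{j-1},4^j]$ the largest of them is $g_j$. There $|g_{i+1}-g_i|\ge\frac34$ for $i\ne j-1,j$, and hence $\sum_ie^{g_i}\lesssim e^{g_j}$. Also $w_j\int r^{2x}d\pi_j\ge e^{g_j(x)-1}$ for $x\le4^j$. Therefore $\psi_{\om,2}-g$ is bounded, where $g=\max_jg_j$.

The slope of $g$ at $x$ is comparable to $-x^{-1/2}$ for $x\ge1$. It follows that $\om_x/\om_{2x}\to\infty$ as $x\to\infty$. Since this quotient is continuous and exceeds $1$, we have $\om\in\M$. The interval $[4^{j-1},4^j]$ is flat for $g$, while $\lambda_g(4^j)\le2^{j+2}$ because the slope of $g$ jumps by $2^{-j-1}$ at $4^j$. Thus $\Lambda_g=\infty$, and $\om\notin\LL$ by Lemma~\ref{le:convex}(iv). The last claim follows from \eqref{eq:L2}.\qed

\begin{thebibliography}{99}

\bibitem{BLT} J.~Bonet, W.~Lusky and J.~Taskinen, \emph{Unbounded Bergman projections on weighted spaces with respect to exponential weights}, Integral Equations Operator Theory \textbf{93} (2021).

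\bibitem{Bor} C.~Borell, \emph{Convex measures on locally convex spaces}, Ark. Mat. \textbf{12} (1974), 239--252.

\bibitem{CP} O.~Constantin and J.~A.~Pel\'aez, \emph{Boundedness of the Bergman projection on $L^p$-spaces with exponential weights}, Bull. Sci. Math. \textbf{139} (2015), 245--268.

\bibitem{Dos} M.~R.~Dostani\'c, \emph{Unboundedness of the Bergman projections on $L^p$ spaces with exponential weights}, Proc. Edinb. Math. Soc. \textbf{47} (2004), 111--117.

\bibitem{HL} A.~Harutyunyan and W.~Lusky, \emph{On $L_1$-subspaces of holomorphic functions}, Studia Math. \textbf{198} (2010), 157--175.

\bibitem{HLS} Z.~Hu, X.~Lv and A.~Schuster, \emph{Bergman spaces with exponential weights}, J. Funct. Anal. \textbf{276} (2019), 1402--1429.

\bibitem{KPR} T.~Korhonen, J.~A.~Pel\'aez and J.~R\"atty\"a, \emph{Radial two weight inequality for maximal Bergman projection induced by a regular weight}, arXiv:1805.01256.

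\bibitem{LW} Y.~Li and Z.~Wang, \emph{Strong and weak-type estimates for radial weighted Bergman projections}, arXiv:2607.10742.

\bibitem{Lus} W.~Lusky, \emph{On the isomorphism classes of weighted spaces of harmonic and holomorphic functions}, Studia Math. \textbf{175} (2006), 19--45.

\bibitem{MP} M.~Mateljevi\'c and M.~Pavlovi\'c, \emph{$L^p$-behavior of power series with positive coefficients and Hardy spaces}, Proc. Amer. Math. Soc. \textbf{87} (1983), 309--316.

\bibitem{PRR} J.~A.~Pel\'aez, E.~de la Rosa and J.~R\"atty\"a, \emph{Bergman projection on Lebesgue space induced by doubling weight}, arXiv:2306.08255.

\bibitem{PR16} J.~A.~Pel\'aez and J.~R\"atty\"a, \emph{Two weight inequality for Bergman projection}, J. Math. Pures Appl. \textbf{105} (2016), 102--130.

\bibitem{PR21} J.~A.~Pel\'aez and J.~R\"atty\"a, \emph{Bergman projection induced by radial weight}, Adv. Math. \textbf{391} (2021), 107950.

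\bibitem{SW} A.~L.~Shields and D.~L.~Williams, \emph{Bounded projections, duality, and multipliers in spaces of analytic functions}, Trans. Amer. Math. Soc. \textbf{162} (1971), 287--302.

\end{thebibliography}

\end{document}
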